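\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{\bf Sharp Compactness Threshold for Viable and Stable Stellar Structures in $f(\mathcal{Q},\mathcal{T})$ Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines which masses $M$ and radii $h$ are possible for anisotropic stars in $f(\mathcal{Q},\mathcal{T})=\xi\mathcal{Q}+\lambda\mathcal{T}$ gravity. We use the field equations and the viability and stability criteria of Gul, Sharif and Arooj, but assume no interior metric. For $-1/20\le\lambda<0$ and $M/h\le3/8$, we prove that a viable and stable star exists if and only if $M/h\ge3/11$. The stars are built from a Krori-Barua core and an envelope, satisfy the boundary conditions exactly, and attain the threshold. Five of the eight candidates studied by those authors admit no such interior, and the other three do. For the variational field equations with the radial pressure as matter Lagrangian, the sharp threshold is $1/3$. With the mean pressure, such stars exist at non-zero coupling only for $\lambda<-1$. A recent necessary bound of Pandya et al is thereby shown to be attained, and to hold also when the surface density vanishes.
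\end{abstract}

\section{Introduction}

General relativity (GR) can be written in terms of the non-metricity scalar $\mathcal{Q}$ in place of curvature \cite{BHK}. Xu et al \cite{Xu} coupled this scalar to the trace $\mathcal{T}$ of the energy-momentum tensor, in analogy with $f(\mathcal{R},\mathcal{T})$ gravity \cite{Harko}. In the linear models of both theories the new terms can be absorbed into an effective matter source, as Fisher and Carlson \cite{FC} emphasized for $f(\mathcal{R},\mathcal{T})$. A star then has two radial pressures, the material one and the effective one.

Gul, Sharif and Arooj \cite{GSA} fitted the Krori-Barua metric \cite{KB} to eight compact star candidates in linear $f(\mathcal{Q},\mathcal{T})$ gravity. From graphs at $\xi=2$, $\lambda=-0.005$, they concluded that all eight are viable and stable. Nashed and Harko \cite{NH} studied the maximum mass in this theory, and Sharif and Ibrar \cite{SI} included charge. Sharif and Arooj \cite{SA} treated a related model with the radial pressure as matter Lagrangian. Each of these works examines particular interior solutions.

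The stellar surface is known to be restrictive. Lobato et al \cite{Lobato} found that a neutron star crust limits the coupling of $f(\mathcal{R},\mathcal{T})$ gravity. The work closest to ours is that of Pandya et al \cite{Pandya}, in the same theory. They showed that if both radial pressures vanish at a surface of positive density, then the ratio $\kappa_s$ of tangential pressure to density there is fixed by the matter Lagrangian. If the effective pressure is non-negative just inside, they deduced
\begin{equation}\label{pb}
M/h\ge 2\kappa_s/(1+4\kappa_s).
\end{equation}
This gives $1/3$ for the radial pressure Lagrangian, while for the mean pressure $\kappa_s=3/2$ violates the dominant energy condition. Our threshold $3/11$ is their formula at $\kappa_s=3/10$. They stress that (\ref{pb}) is a local necessary condition which does not produce an acceptable star. They also leave the case of equality undecided, and note that a vanishing surface density may evade the bound.

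We settle these three points for the criteria of \cite{GSA}. Our main result (Theorem \ref{T3}) constructs global stars for an interval of compactness that begins exactly at (\ref{pb}). Theorems \ref{T1} and \ref{T2} cover surfaces of any density. For the equations and the sign of coupling used in \cite{GSA}, they need no assumption on the effective pressure.

The paper is arranged as follows. Section \textbf{2} fixes the models, and section \textbf{3} gives the static equations and the matching. Section \textbf{4} lists the criteria and derives the necessary conditions. The stars are constructed in section \textbf{5}, and section \textbf{6} collects the results and their limitations.

\section{Basic Formalism of $f(\mathcal{Q},\mathcal{T})$ Theory}

The action is $\int(f/2+\mathcal{L}_m)\sqrt{-g}\,d^4x$ with $f=\xi\mathcal{Q}+\lambda\mathcal{T}$. The sign of $\mathcal{Q}$ is chosen so that $f=\mathcal{Q}$ is GR. We adopt the usual prescription $\Theta_{ij}=-2\mathcal{T}_{ij}+\mathcal{L}_mg_{ij}$ for the metric variation of the energy-momentum tensor. In the signature $(-+++)$, the field equations of \cite{Xu} then become
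\begin{equation}\label{fe}
\xi G_{ij}=(1+\lambda)\mathcal{T}_{ij}+\frac{\lambda}{2}(\mathcal{T}-2\mathcal{L}_m)g_{ij},\qquad \mathcal{T}=-\rho+P_r+2P_t .
\end{equation}
Here $\rho$, $P_r$, $P_t$ are the density and the radial and tangential pressures. Throughout we assume
\[
\lambda\ne0,\qquad \xi(1+\lambda)>0 .
\]
We absorb the positive factor $(1+\lambda)/\xi$ into $\rho,P_r,P_t$, which affects none of the criteria below.

Let $\varepsilon,p,q$ be the effective density and the effective radial and tangential pressures, i.e., the orthonormal components of $G_{ij}$. We study systems of the form
\begin{equation}\label{map}
\varepsilon=\rho-\eta S,\quad p=P_r+\eta S,\quad q=P_t+\eta S,\qquad S=\rho-\alpha P_r-\beta P_t .
\end{equation}
When $\eta(1+\alpha+\beta)\ne1$, the inverse is
\begin{equation}\label{inv}
\rho=\varepsilon+\theta\Sigma,\quad P_r=p-\theta\Sigma,\quad P_t=q-\theta\Sigma,\qquad \Sigma=\alpha p+\beta q-\varepsilon,
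\end{equation}
where $1/\theta=1+\alpha+\beta-1/\eta$. The three cases of interest are listed in Table \textbf{1}.

\begin{table}[ht]
\caption{The three linear models.}
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|l|c|c|c|}
\hline Model & Origin & $(\alpha,\beta)$ & $\eta$ & $\theta$\\
\hline I & equations of \cite{GSA} & $(\frac53,\frac{10}3)$ & $\frac{\lambda}{2(1+\lambda)}$ & $\frac{-\lambda}{2-4\lambda}$\\
\hline II & (\ref{fe}), $\mathcal{L}_m=(P_r+2P_t)/3$ & $(\frac13,\frac23)$ & $\frac{-\lambda}{2(1+\lambda)}$ & $\frac{\lambda}{2+4\lambda}$\\
\hline III & (\ref{fe}), $\mathcal{L}_m=P_r$ & $(-1,2)$ & $\frac{-\lambda}{2(1+\lambda)}$ & $\frac{\lambda}{2+4\lambda}$\\
\hline
\end{tabular}
\end{center}
\end{table}

With the values of Model I, Eq.(\ref{inv}) reproduces the explicit expressions for $\rho,P_r,P_t$ in section 3 of \cite{GSA}. That system is not quite the variational one. It results from Eq.(\ref{fe}) with the mean pressure Lagrangian if the trace is inserted with the opposite sign. We therefore treat the published system and the variational systems together. Models II and III are also those of linear $f(\mathcal{R},\mathcal{T})$ gravity \cite{Pandya}, so our results for them hold in that theory too.

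\section{Field Equations and Matching Conditions}

We take the interior metric
\[
ds^2=-e^{\mu(r)}dt^2+e^{\nu(r)}dr^2+r^2d\Omega^2,
\]
and put $x=1-e^{-\nu}=2m/r$, $\psi=r\mu'/2$ and $\Delta=P_t-P_r$. By (\ref{map}), $\varepsilon+p=\rho+P_r$ and $q-p=\Delta$. The field equations are therefore equivalent to
\begin{equation}\label{tov}
(rx)'=r^2\varepsilon,\qquad \psi=\frac{x+r^2p}{2(1-x)},\qquad rp'=-\psi(\rho+P_r)+2\Delta .
\end{equation}
The last of these is the Tolman-Oppenheimer-Volkoff (TOV) equation of the theory. It differs from the GR form used in \cite{GSA} by the term $r\eta S'$.

By a \emph{star} we mean a solution on $[0,h]$ with a regular center and $x<1$, joined to the Schwarzschild metric without a surface layer. The functions $\rho,P_r,P_t$ are continuous and piecewise $C^1$. Continuity of $\nu$ and $\mu'$ at the boundary gives
\begin{equation}\label{match}
x(h)=\frac{2M}{h},\qquad p(h)=0,\qquad \psi(h)=\frac{M}{h-2M}.
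\end{equation}
Continuity of $\mu$ fixes its additive constant.

For the Krori-Barua metric, $\nu=s$ and $\mu=\gamma s+\mathrm{const}$, where $s=Ar^2$. In units with $A=1$,
\begin{equation}\label{kb}
e^s\varepsilon=3+sg,\qquad e^sp=2\gamma-1-sg,\qquad e^sq=2\gamma-1+\gamma(\gamma-1)s,
\end{equation}
where $g=(e^s-1-s)/s^2$.

\begin{proposition}\label{P1}
In Model I with $\lambda\ne1/2$, a Krori-Barua star of positive mass has $P_r(h)=0$ for exactly one value of $M/h$. This value lies in $(7/19,3/8)$.
\end{proposition}

\begin{proof}
Put $B=M/(h-2M)$. At the surface $\gamma s=B$, $s=\ln(1+2B)$ and $p=0$. By (\ref{inv}), $P_r(h)=0$ is equivalent to $q=3\varepsilon/10$. This reads $B^2+1.4B=(B+1.6)s$, or
\[
B-0.2+\frac{0.32}{B+1.6}-\ln(1+2B)=0 .
\]
The left side is strictly convex and vanishes at $B=0$. It is negative at $B=1.4$ and positive at $B=1.5$.
\end{proof}

The eight models of \cite{GSA} have $M/h<0.32$, so none of them has $P_r(h)=0$. The residual pressure is of order $\lambda$ and is easily missed in a graph. The question is whether some other interior can remove it.

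\section{Physical Characteristics of Compact Stars}

For $i=r,t$ define
\[
\omega_i=\frac{P_i}{\rho},\qquad u_{si}=\frac{dP_i}{d\rho},\qquad \Gamma_i=\frac{\rho+P_i}{P_i}\,u_{si}.
\]
We call a star \emph{viable and stable} if it meets the following requirements. They are the list in section 4 of \cite{GSA}, with the sign of anisotropy demanded there.
\begin{itemize}
\item[(V1)] $\rho,P_r,P_t$ are positive for $r<h$. Their gradients vanish at the center and are negative for $0<r<h$. Also $P_r(h)=0$.
\item[(V2)] $\Delta(0)=0$ and $\Delta\ge0$.
\item[(V3)] $\omega_r,\omega_t\le1$. With (V1), this gives the null, weak, strong and dominant energy conditions.
\item[(V4)] $m/r<4/9$. This keeps the redshift $(1-x)^{-1/2}-1$ below $2$.
\item[(V5)] $0\le u_{sr},u_{st}\le1$. This includes the cracking test $|u_{st}-u_{sr}|\le1$.
\item[(V6)] $\Gamma_r,\Gamma_t>4/3$.
\end{itemize}
Equilibrium is guaranteed by (\ref{tov}). Some statements will also use the hypothesis of \cite{Pandya}:
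\begin{itemize}
\item[(E)] $p\ge0$ just inside the surface.
\end{itemize}
It holds whenever the effective pressure decreases outward.

\subsection{Matter Contents near the Boundary}

The three lemmas below concern a viable and stable star, whose surface density may be zero or positive.

\begin{lemma}\label{L1}
Let $\omega$ be $\omega_r$ or $\omega_t$. If $\omega(r_1)<1/3$ for some $r_1<h$, then $\omega$ decreases on $[r_1,h)$. If also $\rho(h)=0$, then $\omega\to0$ as $r\to h$.
\end{lemma}

\begin{proof}
Regard $\omega$ as a function of $\rho$. By (V6),
\[
\frac{d\ln\omega}{d\ln\rho}=\frac{\Gamma}{1+\omega}-1>\frac{1-3\omega}{3(1+\omega)} .
\]
Once $\omega<1/3$, it decreases along with $\rho$. The right side then stays above a positive constant, so $\omega$ is bounded by a multiple of a positive power of $\rho$.
\end{proof}

\begin{lemma}\label{L2}
$p/\rho\to0$ as $r\to h$.
\end{lemma}

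\begin{proof}
By (\ref{tov}) and (V3), $|p'|\le K\rho$ near $h$ for some constant $K$. Since $p(h)=0$ and $\rho$ decreases, $|p(r)|\le K(h-r)\rho(r)$.
\end{proof}

\begin{lemma}\label{L3}
Consider Model I with $-1<\lambda<0$, Model II with $\lambda>-1$, or Model III with $\lambda>0$. Then $\omega_r\to0$ and $\omega_t\to1/\beta$ as $r\to h$.
\end{lemma}

\begin{proof}
Suppose $\omega_r$ does not tend to zero. Then $\rho(h)=0$, and Lemma \ref{L1} gives $\omega_r\ge1/3$ everywhere. We show that $p/\rho=\omega_r+\eta S/\rho$ is bounded below by a positive constant, contrary to Lemma \ref{L2}.

In Model II with $\lambda<0$ we have $\eta>0$, and $S\ge0$ by (V3). Hence $p/\rho\ge1/3$.

In the remaining cases $\eta<0$, and (V2) gives $S/\rho\le1-(\alpha+\beta)/3$. For Model I this bound is negative, so again $p/\rho\ge1/3$. For Models II and III it equals $2/3$ and $|\eta|<1/2$, so $p/\rho\ge(1-2|\eta|)/3>0$.

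Thus $\omega_r\to0$. Lemma \ref{L2} now gives $S/\rho\to0$, i.e., $\omega_t\to1/\beta$.
\end{proof}

\subsection{Lower Bound on Compactness}

\begin{theorem}\label{T1}
In Model I with $-1<\lambda<0$, every viable and stable star has $M/h\ge3/11$. Under {\rm(E)}, the same holds for $0<\lambda<1/2$. In Model III with $\lambda>-1/2$, every viable and stable star obeying {\rm(E)} has $M/h\ge1/3$.
\end{theorem}

\begin{proof}
We first show that (E) is automatic in Model I with $-1<\lambda<0$. By Lemma \ref{L3}, $\omega_t\to3/10$. Lemma \ref{L1} then forces $\omega_t\ge3/10$ throughout the star. Hence $S\le0$, and $p=P_r+\eta S\ge0$.

Next, substitute $S=(p-P_r)/\eta$ into the definition of $S$. This gives $\beta\Delta=\rho+P_r-p/\eta-P_r/\theta$, and the TOV equation becomes
\begin{equation}\label{id}
rp'+\frac{2p}{\beta\eta}=(\rho+P_r)\left[\frac2\beta-\psi-\frac{2}{\beta\theta}\,\frac{\omega_r}{1+\omega_r}\right].
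\end{equation}
Suppose $M/h<2/(4+\beta)$, which by (\ref{match}) means $\psi(h)<2/\beta$. In every case of the theorem, either $\theta<0$ or Lemma \ref{L3} gives $\omega_r\to0$. The bracket is therefore positive near $h$, and $r^{2/(\beta\eta)}p$ is strictly increasing there. It vanishes at $h$, so $p<0$ just inside. This contradicts (E). Finally, $2/(4+\beta)$ equals $3/11$ in Model I and $1/3$ in Model III.
\end{proof}

\subsection{Mean Pressure Lagrangian}

\begin{theorem}\label{T2}
Model II admits a viable and stable star if and only if $\lambda<-1$.
\end{theorem}

\begin{proof}
For $\lambda>-1$, Lemma \ref{L3} gives $\omega_t\to3/2$, which violates (V3).

For $\lambda<-1$ we have $1/4<\theta<1/2$. Take as effective fluid Buchdahl's gaseous sphere \cite{Buch}. It is a regular isotropic GR star with $\varepsilon=12\sqrt{p_*p}-5p$, zero surface density and central pressure $36p_*(M/h)^2$. For $M/h<1/6$ we have $p<p_*$, and hence $0<p/\varepsilon<dp/d\varepsilon<1$ inside. Its density decreases outward, so $x<8/9$ by Buchdahl's bound \cite{Buch59}.

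By (\ref{inv}), $\rho=(1-\theta)\varepsilon+\theta p$ and $P_r=P_t=\theta\varepsilon+(1-\theta)p$. Thus $\omega_i=\Phi(p/\varepsilon)$ and $u_{si}=\Phi(dp/d\varepsilon)$, where
\[
\Phi(y)=\frac{\theta+(1-\theta)y}{1-\theta+\theta y}.
\]
On $[0,1]$, $\Phi$ increases from $\theta/(1-\theta)>1/3$ to $1$. Therefore $1/3<\omega_i<u_{si}<1$ and $\Gamma_i>1+\omega_i>4/3$. All of (V1)--(V6) follow.
\end{proof}

\section{Equilibrium and Stability Analysis}

We now prove that the bounds of Theorem \ref{T1} are attained.

\begin{theorem}\label{T3}
A viable and stable star of mass $M$ and radius $h$ exists
\begin{itemize}
\item[\rm(a)] in Model I, whenever $-1/20\le\lambda<0$ and $3/11\le M/h\le3/8$;
\item[\rm(b)] in Model III, whenever $0<\lambda\le1/20$ and $1/3\le M/h\le2/5$.
\end{itemize}
It can be chosen so that $p>0$ and $0<dp/d\varepsilon<1$ for $r<h$.
\end{theorem}

In both cases $0<\theta\le1/44$ and $0<k:=-\eta\le1/38$. The equations and criteria are invariant under a change of length scale, so it suffices to realize each ratio $M/h$. We fix one core, attach a one-parameter family of envelopes, and use a shooting argument.

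\subsection{Krori-Barua Core}

\begin{lemma}\label{L4}
Take $\gamma=6/5$ in case {\rm(a)} and $\gamma=4/3$ in case {\rm(b)}. There is a radius $r_0$ such that on $[0,r_0]$ the solution (\ref{kb}) has $p>0$ and $0<dp/d\varepsilon<1$, and obeys {\rm(V1)--(V6)} apart from the surface condition. In units with $r_0=1$, the values $x_0,\rho_0,p_0$, $P_0=P_r(1)$ and $W=\omega_t(1)$ at that radius satisfy
\begin{gather}
\frac34<x_0<\frac56,\qquad \frac75<\rho_0<\frac32,\qquad
\max\Big(\frac13,\frac1\beta\Big)<W<\frac6{25}+\frac3{5\beta},\label{H1}\\
\frac{x_0}{2(1.05-x_0)}-2W>\frac35,\qquad
0<P_0<p_0<\frac{\rho_0}{115},\qquad P_0<\frac{\rho_0}{1000}.\label{H2}
\end{gather}
In case {\rm(b)}, $x_0>4/5$.
\end{lemma}

The proof is elementary and is given in Appendix \textbf{A}.

\subsection{Sound Speeds and Adiabatic Indices of the Envelope}

Choose a surface density $0<\rho_s\le3\rho_0/5$ and put $\tau=(\rho-\rho_s)/(\rho_0-\rho_s)$. For $\rho_s\le\rho\le\rho_0$, define
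\begin{equation}\label{eos}
P_r=P_0\,\frac{\rho^2-\rho_s^2}{\rho_0^2-\rho_s^2},\qquad
P_t=\frac{\rho_s}{\beta}+\Big(W\rho_0-\frac{\rho_s}{\beta}\Big)\tau .
\end{equation}
These pressures join those of the core continuously. By (\ref{H1}) and (\ref{H2}),
\begin{gather*}
0\le\omega_r<10^{-3},\qquad 0<u_{sr}<\tfrac1{320},\qquad \Gamma_r>2,\\
1/\beta\le\omega_t\le W,\qquad W<u_{st}\le\tfrac52W-\tfrac{3}{2\beta}<\tfrac35,\qquad \Gamma_t>1+W>\tfrac43 .
\end{gather*}
Hence (V2), (V3), (V5) and (V6) hold in the envelope. We also have
\begin{equation}\label{G}
0.59<G(\rho):=\frac{2\Delta}{\rho+P_r}\le2W,\qquad G(\rho_s)=\frac2\beta .
\end{equation}

Since $\beta P_t-\rho=(\beta W-1)\rho_0\tau$, the effective pressure is
\begin{equation}\label{peff}
p=(1+k\alpha)P_r+k(\beta W-1)\rho_0\,\tau .
\end{equation}
Both coefficients are positive, and $p$ vanishes together with $P_r$ at $\rho_s$. Using $P_r\le P_0\tau$, $P_0<p_0$ and $\varepsilon=\rho+P_r-p$, we obtain
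\begin{equation}\label{bds}
P_r\le p\le p_0\tau\le\frac{\rho}{115},\qquad \rho_s\le\varepsilon\le\rho,\qquad
k(\beta W-1)\le\frac{dp}{d\rho}\le\frac1{23}.
\end{equation}
In particular, $0<dp/d\varepsilon\le1/22$.

\subsection{Tolman-Oppenheimer-Volkoff Equation}

In the envelope, (\ref{tov}) is the smooth system
\begin{equation}\label{ode}
(rx)'=r^2\varepsilon,\qquad \frac{dp}{d\rho}\,r\rho'=-(\rho+P_r)(\psi-G),
\end{equation}
with $x(1)=x_0$ and $\rho(1)=\rho_0$. The formulas (\ref{eos}) extend it smoothly to densities slightly below $\rho_s$. By (\ref{H2}) and (\ref{G}), $\rho'(1)<0$. Let $[1,h)$ be the largest interval on which $\rho>\rho_s$, $\rho'<0$ and $x<1$.

\begin{lemma}\label{L5}
For every $\rho_s\in(0,3\rho_0/5]$ the following hold.
\begin{itemize}
\item[\rm(i)] If $h\ge1.05$, then $\rho(1.05)<\rho_0/24$.
\item[\rm(ii)] $h<2$, and $x<0.87$ on $[1,h]$. Hence $\rho(h)=\rho_s$ or $\rho'(h)=0$.
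\item[\rm(iii)] If $\rho'(h)=0$, then $h>1.05$ and $\rho''(h)>0$.
\item[\rm(iv)] $\rho(h)$ has a positive lower bound independent of $\rho_s$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) As $\varepsilon>0$, we have $x\ge x_0/r$. For $r\le1.05$, Eqs.(\ref{H2}) and (\ref{G}) give $\psi-G>3/5$, so $-p'/\rho>3/(5r)$. Put $y=\rho(1.05)/\rho_0$ and $\ell(y)=\ln(1/y)/(1-y)$. Then
\[
\frac35\ln1.05\le\int_{y\rho_0}^{\rho_0}\frac{dp}{d\rho}\,\frac{d\rho}{\rho}\le\frac{p_0}{\rho_0}\,\ell(y).
\]
To see the second inequality, insert (\ref{peff}) and use $\rho_s\le y\rho_0$. The linear term contributes at most $k(\beta W-1)\ell(y)$. The quadratic term contributes at most $2(1+k\alpha)P_0/[\rho_0(1+y)]$, and $2/(1+y)\le\ell(y)$.

It follows that $\ell(y)\ge69\ln1.05>3.36$. The function $\ell$ is decreasing and $\ell(1/24)<3.32$, so $y<1/24$.

(ii) We have $\varepsilon<3/2$ throughout, and $\varepsilon<1/16$ for $r\ge1.05$ by (i). Integrating $(rx)'=r^2\varepsilon$ gives
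\[
x\le\frac1{3r}+\frac{r^2}2\quad(r\le1.05),\qquad
x\le\frac{0.8881}{r}+\frac{r^2}{48}\quad(r\ge1.05).
\]
Both bounds stay below $0.87$ on their parts of $[1,2]$. Moreover,
\begin{equation}\label{ten}
r^2\varepsilon\le\frac14,\qquad r^2p\le\frac1{460}\qquad(1.05\le r\le2).
\end{equation}
If $h\ge2$, then at $r=2$ we would have $x<0.528$ and $\psi<0.57<G$. This makes $\rho'(2)>0$, a contradiction.

(iii) We have $\psi>G$ for $r\le1.05$, so $h>1.05$. Differentiating the expression for $\psi$ in (\ref{tov}) gives
\[
2(1-x)\,r\psi'=(r^2\varepsilon-x)(1+2\psi)+2r^2p+r^3p' .
\]
At $r=h$ we have $p'=0$ and $x\ge x_0/2>3/8$. By (\ref{ten}), the right side is less than $-1/8+1/230$, so $\psi'(h)<0$. Differentiating (\ref{ode}) at $h$ now gives $(dp/d\rho)\,h\rho''=-(\rho+P_r)\psi'>0$.

(iv) The bounds above give $\psi<4$. By (\ref{bds}) and (\ref{ode}), $-r\rho'/\rho\le K:=5/[k(\beta W-1)]$. Hence $\rho(h)\ge2^{-K}\rho_0$.
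\end{proof}

\subsection{Range of Compactness}

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose first that $\rho(h)=\rho_s$. Then $p(h)=P_r(h)=0$, so the solution joins the Schwarzschild metric with $2M/h=x(h)$. The stresses are continuous at $r=1$, so there is no layer there. By Lemma \ref{L4}, the inequalities for the envelope and Lemma \ref{L5}(ii), the star is viable and stable, with $p>0$ and $0<dp/d\varepsilon<1$. It remains to find which values of $x(h)$ occur.

Let $\mathcal{A}$ be the set of $\rho_s\in(0,3\rho_0/5]$ for which $\rho'(h)<0$. For these values $\rho(h)=\rho_s$. By continuous dependence and the implicit function theorem, $\mathcal{A}$ is relatively open, and $h$ and $x(h)$ are continuous on it.

For $\rho_s=3\rho_0/5$, Lemma \ref{L5}(i) forces $h<1.05$, so this value lies in $\mathcal{A}$ by (iii). In this envelope
\[
rx'=r^2\varepsilon-x\ge\rho_s-x>\frac{21}{25}-x .
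\]
Since $x_0<5/6<21/25$, it follows that $x(h)\ge x_0$.

Let $(\rho_*,3\rho_0/5]$ be the component of $\mathcal{A}$ containing this value. By Lemma \ref{L5}(iv), $\rho_*>0$. As $\rho_*\notin\mathcal{A}$, the corresponding solution has $\rho'(h_*)=0$ at its endpoint $h_*$. By Lemma \ref{L5}(iii), $\rho'(h_*+\delta)>0$ for all small $\delta>0$.

Fix such a $\delta$ and take $\rho_s$ slightly above $\rho_*$. By continuous dependence, the solution has $\rho>\rho_s$ and $\rho'<0$ on $[1,h_*-\delta]$, and $\rho'>0$ at $h_*+\delta$. Its endpoint therefore satisfies $|h-h_*|<\delta$. Thus $h\to h_*$ as $\rho_s\downarrow\rho_*$.

Passing to the limit in $\rho(h)=\rho_s$ gives $\rho(h_*)=\rho_*$. The limiting solution is therefore itself a viable and stable star. Since $\rho'(h_*)=0$, Eqs.(\ref{G}) and (\ref{ode}) give $\psi(h_*)=2/\beta$, that is,
\[
x(h_*)=\frac{4}{4+\beta}.
\]

Hence $x(h)$ is continuous on $[\rho_*,3\rho_0/5]$ and takes every value in $[4/(4+\beta),x_0]$. This interval contains $[6/11,3/4]$ in case (a) and $[2/3,4/5]$ in case (b).
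\end{proof}

Table \textbf{2} applies Theorems \ref{T1} and \ref{T3} to the masses and radii tabulated in \cite{GSA}, with $M_\odot=1.4766$ km. The ranges use the extreme ends of the quoted errors. The threshold is $3/11=0.2727\ldots$

\begin{table}[ht]
\caption{Existence of a viable and stable interior in Model I for $-1/20\le\lambda<0$.}
\begin{center}
\begin{tabular}{|l|c|c|l|}
\hline Candidate & $M/h$ & Range & Interior exists\\
\hline 4U 1538-52 & 0.163 & 0.146--0.181 & no\\
\hline LMC X-4 & 0.185 & 0.165--0.206 & no\\
\hline SMC X-4 & 0.216 & 0.205--0.226 & no\\
\hline Cen X-3 & 0.240 & 0.224--0.256 & no\\
\hline PSR J1903+327 & 0.260 & 0.256--0.264 & no\\
\hline Vela X-1 & 0.2734 & 0.259--0.288 & yes, at the central values\\
\hline 4U 1608-52 & 0.276 & 0.272--0.281 & yes, at the central values\\
\hline PSR J1614-2230 & 0.300 & 0.288--0.313 & yes\\
\hline
\end{tabular}
\end{center}
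\end{table}

\section{Final Remarks}

We have replaced a graphical test of one metric at one coupling by results that cover all interiors. They can be summarized as follows.
\begin{itemize}
\item For the equations of \cite{GSA} with $-1/20\le\lambda<0$, a viable and stable star with $M/h\le3/8$ exists if and only if $M/h\ge3/11$. The threshold does not depend on $\xi$ or $\lambda$.
\item None of the eight Krori-Barua models of \cite{GSA} meets its surface condition. Three of the candidates have other interiors that meet every criterion. The remaining five have none, for any $-1<\lambda<0$.
\item For the radial pressure Lagrangian and $0<\lambda\le1/20$, a viable and stable star with (E) and $M/h\le2/5$ exists if and only if $M/h\ge1/3$. The bound of Pandya et al is thus attained by a complete stellar model.
\item For the mean pressure Lagrangian, the variational equations admit viable and stable stars at non-zero coupling exactly when $\lambda<-1$.
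\end{itemize}

These conclusions have the following limits.
\begin{itemize}
\item Stability here means the sound speed, cracking and adiabatic index tests, as in \cite{GSA}. We make no claim about pulsation modes, which depend on a further constitutive law \cite{DP}.
\item Theorem \ref{T3} covers one sign of the coupling in each model. Sharpness for the other sign is not proved.
\item The envelope is not derived from microphysics, and the sound speeds jump at $r_0$. In the less compact stars $e^\nu$ has an interior maximum. Monotonicity of $e^\nu$ is checked in \cite{GSA}, but it is not in the list of criteria that we adopted.
\item The obstruction uses $P_r(h)=0$. Suppose this is dropped in Model I with $-1<\lambda<0$, while (E) and $\rho(h)>0$ are kept. Then Eq.(\ref{id}) at $r=h$ gives the surface pressure that a star below the threshold must carry:
\[
\frac{P_r(h)}{\rho(h)+P_r(h)}\ge\theta\,\frac{3h-11M}{3(h-2M)} .
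\]
\end{itemize}

\section*{Appendix A: Properties of the Core}

We prove Lemma \ref{L4}. For any function $X$ write $\hat X=e^sX$ and $\dot X=-e^s\,dX/ds$. From (\ref{kb}),
\[
\dot\varepsilon=2+g,\qquad \dot p=2\gamma-g,\qquad \dot q=2\gamma-1+\gamma(\gamma-1)(s-1).
\]
The function $g=\sum_{n\ge0}s^n/(n+2)!$ is increasing and convex, with $g(8/5)<0.92$ and $g(7/4)<1$. Hence
\[
\frac12+\frac s6\le g\le\frac12+0.3s\qquad(0\le s\le7/4).
\]
For both values of $\gamma$ this gives $\dot p>0$ and $0<dp/d\varepsilon<1$. Also $\hat\Delta=\gamma(\gamma-1)s+sg$, which proves (V2). All gradients vanish at the center because $s=r^2$.

We have $u_{si}=\dot P_i/\dot\rho$ and $\hat\rho+\hat P_r=2+2\gamma$. Where $P_t$ and $\dot\rho$ are positive, $\Gamma_t>4/3$ is equivalent to
\[
F:=3(\hat\varepsilon+\hat q)\dot P_t-4\hat P_t\,\dot\rho>0 .
\]
Recall that $0<\theta\le1/44$.

\subsection*{Case (a): $\gamma=6/5$, $0\le s\le8/5$}

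Here
\[
\hat\Sigma=4+\frac45s-\frac83sg,\qquad \dot\Sigma=\frac{88}{15}+\frac45s-\frac83g .
\]
Thus $\hat\Sigma$ is decreasing, $\hat\Sigma\ge4-2s>0$ and $0<\dot\Sigma\le4.6+0.4s$. In particular $\theta\dot\Sigma<0.12$, and
\[
2.5<\dot\rho<3.04,\qquad 1.36<\dot P_r<1.9,\qquad 1<\dot P_t<1.55 .
\]
So the matter variables decrease, both sound speeds lie in $(0,1)$, and $u_{sr}>0.44$. Since $\hat P_r\le1.4$, we get $\Gamma_r>4.4\times0.44/1.4>4/3$ wherever $P_r>0$. Also $0<\hat P_t<1.8<\hat\rho$. Finally,
\begin{align*}
F\ge{}&3(4.4+0.74s)\,[1.16+0.24s-\theta(4.6+0.4s)]\\
&-4[1.4+0.24s-\theta(4-2s)]\,[2.5+0.3s+\theta(4.6+0.4s)]\\
\ge{}&(1.312-46.48\,\theta)+(1.6632-37.348\,\theta)s+(0.2448-3.672\,\theta)s^2>0 .
\end{align*}
In the last step a non-negative term in $\theta^2$ was dropped.

Now $\hat P_r=1.4-sg-\theta\hat\Sigma$. At $s=1.5$ we have $sg=1.32112\ldots$ and $\hat\Sigma<1.678$, so $P_r>0$. At $s=1.56$ we have $sg>1.409$, so $P_r<0$. The zero of $P_r$ therefore lies in $(1.5,1.56)$. At this zero $\hat\rho=4.4$, $r^2\rho=4.4\,se^{-s}$ and $p=\theta\Sigma$, which gives
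\begin{gather*}
0.7768<x<0.79,\qquad 1.44<r^2\rho<1.48,\qquad 0.39<\omega_t<0.404,\\
0<\frac p\rho<\frac{1.678}{44\times4.4}<\frac1{115},\qquad \frac{x}{2(1.05-x)}-2\omega_t>0.61 .
\end{gather*}

\subsection*{Case (b): $\gamma=4/3$, $0\le s\le7/4$}

Here $\hat\Sigma=\frac89(s-\frac32)$ and $\dot\Sigma=\frac89(s-\frac52)$. Put $\zeta=-\theta\dot\Sigma$, so that $0<\zeta<0.051$ and $\hat P_t\le\hat q+\zeta$. Then
\[
2.44<\dot\rho<3,\qquad 1.66<\dot P_r<2.22,\qquad 1.2<\dot P_t<2.06 .
\]
Again the matter variables decrease and both sound speeds lie in $(0,1)$, now with $u_{sr}>0.55$. Since $\hat P_r<1.7$, we get $\Gamma_r>1.5$ wherever $P_r>0$. Also $0<\hat P_t<2.5<\hat\rho$. Because $3(\hat\varepsilon+\hat q)\ge14>4\dot\varepsilon$,
\begin{align*}
F&\ge3(\hat\varepsilon+\hat q)(\dot q+\zeta)-4(\hat q+\zeta)\dot\varepsilon\ \ge\ 3(\hat\varepsilon+\hat q)\dot q-4\hat q\dot\varepsilon\\
&\ge\Big(14+\frac{17s}6\Big)\frac{11+4s}9-\Big(\frac{20}3+\frac{16s}9\Big)\Big(\frac52+\frac{3s}{10}\Big)
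=\frac49+\frac{175}{54}s+\frac{98}{135}s^2>0 .
\end{align*}

At $s=1.7$ we have $sg<1.632$, so $P_r>0$. At $s=1.75$ we have $sg>1.716$, so $P_r<0$. At the zero in between, $\hat\rho=14/3$, and
\begin{gather*}
0.817<x<0.827,\qquad 1.41<r^2\rho<1.45,\qquad 0.517<\omega_t<0.524,\\
0<\frac p\rho<0.0011,\qquad \frac{x}{2(1.05-x)}-2\omega_t>0.7 .
\end{gather*}

In both cases, choose $r_0$ slightly below the zero of $P_r$. Then $P_0$ is positive and as small as we please, and the strict inequalities above persist. This gives (\ref{H1}) and (\ref{H2}). In the core $x$ increases to $x_0<8/9$ and $p$ decreases to $p_0>0$, which completes the proof.

\end{document}
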